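\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CQB}{\operatorname{CQB}}
\newcommand{\dCQB}{{}^{d}\!\operatorname{CQB}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Killing fields and the Calabi operator on K\"ahler C-spaces}
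\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C55; Secondary 53C30, 32M10, 32Q20}
\keywords{K\"ahler C-space, Calabi curvature operator, holomorphic sectional
curvature, Killing field, Casimir tensor.}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Li and Petersen on K\"ahler C-spaces:
invariant K\"ahler metrics have positive holomorphic sectional curvature, and
the Calabi operator $\cC$ of the standard metric with $\Ric=2g$ has spectrum in
$(-2,2]$. Both come from one curvature identity, obtained by differentiating a
quadratic relation among the Killing fields. The identity leads to
sum-of-squares formulas for $2\Id+\cC$ and $2\Id-\cC$, which replace the
case-by-case analysis of root systems. They also give an explicit lower bound
for $\cC$ in every Lie type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

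A K\"ahler C-space is a homogeneous K\"ahler manifold that is compact and simply
connected. It can be written as a generalized flag manifold $M=G/K$, with $G$
compact semisimple, and it carries a standard invariant K\"ahler-Einstein metric
\cite{Bor54,Kos55}. By the theorem of Mok and Zhong \cite{MZ86}, this metric has
some negative bisectional curvature unless it is symmetric. One therefore asks
which weaker forms of positivity are shared by all C-spaces. Li and Petersen
\cite{LP26} recently established two, settling conjectures of Ni and Zheng
\cite{NZ25}. We show that both follow quickly from the Jacobi equation for
Killing fields.

\subsection{Holomorphic sectional curvature}

Write $H(X)=R(X,\overline X,X,\overline X)/|X|^4$ for a nonzero vector $X$ of
type $(1,0)$. Itoh \cite{Ito78} and Lohove \cite{Loh19} obtained $H>0$ on
several families of C-spaces. The general statement is
\cite[Theorem~1.1]{LP26}.

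\begin{theorem}\label{thm:H}
Let $M=G/K$ be a generalized flag manifold of positive dimension with an
invariant complex structure. Then $H>0$ for every invariant K\"ahler metric on
$M$.
\end{theorem}

Li and Petersen compute the invariant connection and convert the curvature into
an integral of squared norms. Lee \cite{Lee26} gave a second proof, which embeds
$M$ totally geodesically in a unitary flag manifold and presents the latter as a
K\"ahler quotient. Our proof evaluates the curvature identity at a minimum of
$H$.

\subsection{The Calabi curvature operator}

The curvature tensor acts on $\Sym^2T^{1,0}M$ as a Hermitian operator $\cC$.
Calabi and Vesentini \cite{CV60} and Borel \cite{Bor60} found its eigenvalues on
Hermitian symmetric spaces. When $\Ric=2g$, the bounds $\cC\le2\Id$ and
$\cC>-2\Id$ are equivalent to the conditions $\CQB\ge0$ and $\dCQB>0$ on Ni's
cross quadratic bisectional curvature and its dual \cite{Ni21}. Their validity
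on all C-spaces is \cite[Conjecture~1.5]{NZ25}. Special cases were proved in
\cite{Ni21,NZ25}, the classical types by Jian and Zhang \cite{JZ26}, and the
full conjecture in \cite[Theorem~1.2]{LP26}.

Let $\Delta_T$ be the set of roots of the holomorphic tangent space at the
origin, with unit root vectors $e_\alpha$, and let $\delta$ be the sum of these
roots. Let $\Phi_T$ be the set of simple roots in $\Delta_T$. The anticanonical
degrees are $k_\alpha=2(\delta,\alpha)/|\alpha|^2$ for $\alpha\in\Phi_T$, and
$k_*$ denotes the least of them.

\begin{theorem}\label{thm:C}
For the standard K\"ahler-Einstein metric with $\Ric=2g$ on a K\"ahler C-space
of positive dimension,
\[
\operatorname{Spec}(\cC)\subset(-2,2].
\]
Moreover:
\begin{enumerate}
\item On symmetric tensors of torus weight $\tau$, the eigenvalues of $\cC$ are
at least $-2+2|\tau|^2/(\delta,\tau)$.
\item The kernel of $2\Id-\cC$ is spanned by the tensors
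$e_\alpha\otimes e_\alpha$ with $\alpha\in\Phi_T$ and $k_\alpha=2$.
\item The largest eigenvalue of $\cC$ is $4/k_*$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are Proposition~4.2 and Theorem~4.1 of \cite{LP26}. Part (1)
appears to be new in this generality. The difficulty in the theorem is the lower
bound. In \cite{LP26} it is proved by estimating matrices of curvature
components, with separate arguments for the simply-laced types, for $B$ and $C$,
for $F_4$, and for $G_2$. Here both ends of the spectrum are controlled by the
single formula \eqref{eq:sos}. We need neither the classification of root
systems, nor values of structure constants, nor a formula for the curvature
components.

The decomposition of $\cC$ by torus weights is taken from \cite{Loh19,LP26}. Two
further ideas come from \cite{LP26}: pairing with the element that defines the
metric to make $H$ strictly positive, and the use of the Gauss equation for part
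(3). We include the latter argument for completeness; the rest of the paper does
not depend on it. The nonhomogeneous examples of \cite[Theorem~1.3]{LP26} are a
separate matter and are not revisited.

Section~\ref{sec:2} sets up the notation and proves the curvature identity.
Theorem~\ref{thm:H} is deduced in Section~\ref{sec:3} and Theorem~\ref{thm:C} in
Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\subsection{The Calabi curvature operator}

We extend $g$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ complex
multilinearly and put $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. The Hermitian product
$\langle X,Y\rangle=g(X,\overline Y)$ on $T^{1,0}M$ induces one on
$T^{1,0}M\otimes T^{1,0}M$, and hence on the subspace of symmetric tensors. In a
unitary frame, $(\cC S)_{bd}=\sum_{a,c}R_{a\bar bc\bar d}S_{ac}$. By the
K\"ahler symmetries,
\begin{equation}\label{eq:calabi}
\cC(X\otimes X)=\sum_b R(X,\overline{e_b})X\otimes e_b
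=\sum_b e_b\otimes R(X,\overline{e_b})X .
\end{equation}
Thus $H(X)=\langle\cC(X\otimes X),X\otimes X\rangle$ when $|X|=1$. With these
conventions the Fubini--Study metric $g_{\mathrm{FS}}$, with potential
$\log(1+|z|^2)$, has $\cC=2\Id$.

\subsection{Flag manifolds and invariant metrics}

The facts in this subsection are classical; see \cite{Bor54,Kos55} and
\cite[Chapter~8]{Bes87}. Take $G$ simply connected and let $o=eK$. Let
$\fh\subset\fk^\C$ be the complexified Lie algebra of a maximal torus of $K$.
The simple roots can be chosen, and partitioned as $\Phi_K\sqcup\Phi_T$, so that
\[
\fg^\C=\fm_-\oplus\fk^\C\oplus\fm_+,\qquad
\fm_\pm=\bigoplus_{\alpha\in\Delta_T}\fg_{\pm\alpha},\qquad
T^{1,0}_oM=\fm_+,
\]
where $\Delta_T$ consists of the positive roots outside the span of $\Phi_K$.
The spaces $\fm_+$ and $\fp=\fk^\C\oplus\fm_-$ are subalgebras. As a complex
manifold $M=G^\C/P$, where $P$ is the connected subgroup with Lie algebra $\fp$.
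Let $\pi:\fg^\C\to\fm_+$ be the projection along $\fp$.

Fix an invariant symmetric bilinear form $B$ on $\fg^\C$ that is negative
definite on $\fg$, and put $U^*=-\overline U$. Then
$\langle U,V\rangle_B=B(U,V^*)$ is a Hermitian inner product, for which $\pi$ is
an orthogonal projection and $\ad U^*$ is the adjoint of $\ad U$. Let
$h_\alpha\in\fh$ be $B$-dual to $\alpha$, so that
$(\alpha,\beta)=B(h_\alpha,h_\beta)$. Choose root vectors with
\[
\|E_\alpha\|_B=1,\qquad E_\alpha^*=E_{-\alpha},\qquad
[E_\alpha,E_{-\alpha}]=h_\alpha,
\]
and an orthonormal basis $h_1,\dots,h_r$ of $\fh$ with $h_i^*=h_i$. Together
they form an orthonormal basis $\cB$ of $\fg^\C$ that is stable under $*$. Note
that $\sum_i\tau(h_i)^2=|\tau|^2$ for $\tau$ in the real span of the roots.

Each invariant K\"ahler metric is given by an element $\xi=\xi^*\in\fh$ on which
the roots in $\Phi_K$ vanish and those in $\Phi_T$ are positive. We write
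$g_\tau=\tau(\xi)$, which is linear in $\tau$. The vectors $E_\alpha$,
$\alpha\in\Delta_T$, are orthogonal for both $g$ and $\Ric$, and
\[
g(E_\alpha,\overline{E_\alpha})=g_\alpha>0,\qquad
\Ric(E_\alpha,\overline{E_\alpha})=(\delta,\alpha),\qquad
\delta=\sum_{\beta\in\Delta_T}\beta .
\]
So the $e_\alpha=E_\alpha/\sqrt{g_\alpha}$ form a unitary frame at $o$. The
standard metric with $\Ric=2g$ is the one for which
\begin{equation}\label{eq:KE}
2g_\tau=(\delta,\tau)\quad\text{for all }\tau .
\end{equation}

Let $D=\ad\xi|_{\fm_+}$, so that $De_\alpha=g_\alpha e_\alpha$, and put
$\widehat D=D\otimes1+1\otimes D$. A tensor
$S=\sum S_{\alpha\beta}\,e_\alpha\otimes e_\beta$ has \emph{weight} $\tau$ if
$S_{\alpha\beta}=0$ whenever $\alpha+\beta\ne\tau$. In that case
$\widehat DS=g_\tau S$. Every weight that occurs has $g_\tau>0$, and in
particular $\tau\neq0$. The maximal torus acts by holomorphic isometries fixing
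$o$, so $\cC$ preserves the weight spaces of $\Sym^2\fm_+$, which are mutually
orthogonal. By homogeneity it suffices to prove both theorems at $o$.

\subsection{Killing fields and a curvature identity}

Each $U\in\fg$ generates a Killing field $\widetilde U$ on $M$. Extend
$U\mapsto\widetilde U$ complex linearly, and let $Z_U$ be the $(1,0)$-part of
$\widetilde U$. The fields $Z_U$ are holomorphic and satisfy
\[
Z_U(o)=\pi U,\qquad [Z_U,Z_V]=-Z_{[U,V]} .
\]
Following Kostant \cite{Kst55}, we work with their covariant derivatives
\[
\Lambda_U:\fm_+\to\fm_+,\qquad \Lambda_UX=\nabla_XZ_U .
\]
Taking adjoints with respect to $g$, we have
\begin{equation}\label{eq:Lambda}
\Lambda_{U^*}=\Lambda_U^*\quad\text{for }U\in\fg^\C,\qquad
\Lambda_UX=\pi[U,X]\quad\text{for }U\in\fp .
\end{equation}
Both sides of the first formula are conjugate linear in $U$, and for $U\in\fg$
it expresses the skew-symmetry of $\nabla\widetilde U$. For the second, $Z_U$
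vanishes at $o$, so $\nabla_XZ_U=[Z_X,Z_U](o)=\pi[U,X]$. In particular,
$\Lambda_\xi=D$ and $\Lambda_{h_i}e_\alpha=\alpha(h_i)e_\alpha$. For a root
vector $U=E_\beta$, the two formulas show that $\Lambda_U$ shifts weights by
$\beta$.

Killing fields restrict to Jacobi fields along geodesics, that is,
\begin{equation}\label{eq:jacobi}
\nabla^2_{X,X}\widetilde U=R(X,\widetilde U)X .
\end{equation}
This equation is quadratic in $X$ and linear in $U$, so it remains true for
complex $X$ and $U$.

\begin{proposition}[Curvature identity]\label{prop:key}
For every invariant K\"ahler metric,
\begin{equation}\label{eq:key}
\widehat D\,\cC=2\sum_{U\in\cB}\Lambda_U\otimes\Lambda_U^*
\qquad\text{on }\Sym^2\fm_+ .
\end{equation}
\end{proposition}

\begin{proof}
The Casimir tensor $\sum_{U\in\cB}U\otimes U^*$ is dual to $B$, and is therefore
$G$-invariant. Hence so is the tensor field $\sum_{U\in\cB}Z_U\otimes Z_{U^*}$.
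This field vanishes at $o$, because for each $U\in\cB$ at least one of $U,U^*$
lies in $\fp$. Consequently
\[
\sum_{U\in\cB}Z_U\otimes Z_{U^*}=0\qquad\text{on all of }M.
\]
Apply $\nabla^2_{X,X}$ at $o$, with $X\in\fm_+$. Among the basis elements, only
$U=E_\alpha$ with $\alpha\in\Delta_T$ have $Z_U(o)\ne0$. For these,
\eqref{eq:jacobi} gives
$\nabla^2_{X,X}Z_{E_\alpha^*}=-R(X,\overline{E_\alpha})X$. The Leibniz rule
therefore yields
\[
2\sum_{U\in\cB}\Lambda_UX\otimes\Lambda_U^*X
=\sum_{\alpha\in\Delta_T}g_\alpha
\Bigl(e_\alpha\otimes R(X,\overline{e_\alpha})X
+R(X,\overline{e_\alpha})X\otimes e_\alpha\Bigr).
\]
By \eqref{eq:calabi}, the right side is $\widehat D\,\cC(X\otimes X)$. The
tensors $X\otimes X$ span $\Sym^2\fm_+$, so \eqref{eq:key} follows.
\end{proof}

On a Hermitian symmetric space only $U\in\fk^\C$ contribute, and \eqref{eq:key}
is the familiar description of the curvature by the Casimir tensor of the
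isotropy algebra. In general it is an operator form of the component formulas in
\cite[Proposition~16]{Loh19} and \cite[Proposition~2.1]{LP26}.

\section{Positive holomorphic sectional curvature}\label{sec:3}

Pairing \eqref{eq:key} with $X\otimes X$ gives
\begin{equation}\label{eq:rankone}
\bigl\langle\cC(X\otimes X),\widehat D(X\otimes X)\bigr\rangle
=2\sum_{U\in\cB}|\langle\Lambda_UX,X\rangle|^2 .
\end{equation}
We combine this with the first variation of $H$ at an extremal direction, a
device that goes back to Berger.

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Let $X\in\fm_+$ be a unit vector at which $H$ takes its minimum $H_0$, and put
$X_t=X+tDX$. The function
\[
\langle\cC(X_t\otimes X_t),X_t\otimes X_t\rangle-H_0|X_t|^4
\]
is nonnegative and vanishes at $t=0$, so its derivative there is zero. The
derivative of $X_t\otimes X_t$ at $t=0$ is $\widehat D(X\otimes X)$. Hence
\eqref{eq:rankone} gives
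\[
H_0\,\langle DX,X\rangle=\sum_{U\in\cB}|\langle\Lambda_UX,X\rangle|^2
\ge\frac{|\langle\Lambda_\xi X,X\rangle|^2}{\|\xi\|_B^2}
=\frac{\langle DX,X\rangle^2}{\|\xi\|_B^2}.
\]
The inequality is Cauchy--Schwarz for the linear functional
$U\mapsto\langle\Lambda_UX,X\rangle$. Since $D$ is positive definite,
\[
H_0\ge\frac{\min_{\alpha\in\Delta_T}g_\alpha}{\|\xi\|_B^2}>0 .\qedhere
\]
\end{proof}

This is the same lower bound as in \cite[Corollary~3.3]{LP26}. For later use,
take $X=e_\alpha$ in \eqref{eq:rankone}. Root vectors shift weights, so only
$h_1,\dots,h_r$ contribute, and
\begin{equation}\label{eq:Hroot}
H(e_\alpha)=\frac{|\alpha|^2}{g_\alpha}\qquad(\alpha\in\Delta_T).
\end{equation}

\section{The spectrum of the Calabi operator}\label{sec:4}

We complete the square in \eqref{eq:key}. The terms indexed by $U$ and $U^*$ are
adjoint to each other, so we are free to move the whole contribution of $\fm_+$
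onto $\fm_-$. Accordingly, for $U\in\cB$ put
\[
c_U=\begin{cases}
2,&U\in\fm_-,\\
1,&U\in\fk^\C,\\
0,&U\in\fm_+,
\end{cases}
\qquad\text{so that}\qquad c_U+c_{U^*}=2 .
\]
With this choice the square terms add up exactly to the Ricci form.

\subsection{A sum of squares}

In this subsection $g$ is any invariant K\"ahler metric. The next lemma takes
the place of the root counts in \cite{LP26}, such as Lemma~4.5 there. It is in
the spirit of Kostant's Casimir formula for the Laplacian on a nilradical
\cite{Kst61}.

\begin{lemma}\label{lem:casimir}
The operator $N=\sum_{U\in\cB}c_U\Lambda_U^*\Lambda_U$ satisfies
$Ne_\alpha=(\delta,\alpha)e_\alpha$ for every $\alpha\in\Delta_T$.
\end{lemma}

\begin{proof}
Each $\Lambda_U^*\Lambda_U$ preserves weights, so $N$ is diagonal in the frame
$e_\alpha$. It remains to compute $\sum_Uc_U|\Lambda_Ue_\alpha|^2$. We claim
that
\begin{equation}\label{eq:twostep}
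\sum_{U\in\cB}c_U|\Lambda_Ue_\alpha|^2
=\sum_{U\in\cB\cap\fp}\|\pi[U,E_\alpha]\|_B^2=(\delta,\alpha).
\end{equation}

For the first equality we use \eqref{eq:Lambda}. If $U\in\fk^\C$, then
$[U,E_\alpha]$ lies in the $g_\alpha$-eigenspace of $D$, and so
$|\Lambda_Ue_\alpha|^2=\|\pi[U,E_\alpha]\|_B^2$. If $U=E_{-\beta}\in\fm_-$, then
$\pi[U,E_\alpha]=0$ unless $\gamma=\alpha-\beta\in\Delta_T$. In that case
\[
\|\pi[U,E_\alpha]\|_B^2=n_{\beta\gamma}
:=|\langle E_\alpha,[E_\beta,E_\gamma]\rangle_B|^2,\qquad
|\Lambda_Ue_\alpha|^2=\frac{g_\gamma}{g_\alpha}\,n_{\beta\gamma}.
\]
Sum over the ordered pairs in $\Delta_T$ with $\beta+\gamma=\alpha$. As
$n_{\beta\gamma}=n_{\gamma\beta}$,
\[
2\sum\frac{g_\gamma}{g_\alpha}\,n_{\beta\gamma}
=\sum\frac{g_\beta+g_\gamma}{g_\alpha}\,n_{\beta\gamma}
=\sum n_{\beta\gamma},
\]
which proves the first equality.

For the second, let $A=\ad E_\alpha$, and take adjoints and Hilbert--Schmidt
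norms with respect to $\langle\cdot,\cdot\rangle_B$. Then $[A,A^*]=\ad h_\alpha$.
Also $A\pi=\pi A\pi$, because $\fm_+$ is a subalgebra. Therefore
\[
(\delta,\alpha)=\tr\bigl(\pi[A,A^*]\bigr)
=\|\pi A\|^2-\|\pi A\pi\|^2=\|\pi A(1-\pi)\|^2,
\]
and the last expression is the middle term of \eqref{eq:twostep}.
\end{proof}

\begin{proposition}[Sum of squares]\label{prop:sos}
If $S\in\Sym^2\fm_+$ has weight $\tau$, then for either choice of sign
\begin{equation}\label{eq:sos}
(\delta,\tau)|S|^2\pm g_\tau\langle\cC S,S\rangle
=\sum_{U\in\cB}c_U\bigl|(\Lambda_U\otimes1\pm1\otimes\Lambda_U)S\bigr|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $q_U=\langle(\Lambda_U\otimes\Lambda_U^*)S,S\rangle$. The right side of
\eqref{eq:sos} expands to
\[
\langle(N\otimes1+1\otimes N)S,S\rangle
\pm2\operatorname{Re}\sum_{U\in\cB}c_Uq_U .
\]
The first term is $(\delta,\tau)|S|^2$ by Lemma~\ref{lem:casimir}. Since
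$\overline{q_U}=q_{U^*}$, Proposition~\ref{prop:key} gives
\[
2\operatorname{Re}\sum_{U\in\cB}c_Uq_U=\sum_{U\in\cB}(c_U+c_{U^*})q_U
=2\sum_{U\in\cB}q_U=g_\tau\langle\cC S,S\rangle .\qedhere
\]
\end{proof}

\subsection{The spectral bounds in every Lie type}

From now on $g$ is the standard metric with $\Ric=2g$.

\begin{proof}[Proof of Theorem~\ref{thm:C}, except for part \textup{(3)}]
Let $S\in\Sym^2\fm_+$ have weight $\tau$. By \eqref{eq:KE}, the left side of
\eqref{eq:sos} is $g_\tau\langle(2\Id\pm\cC)S,S\rangle$. On the right side, keep
only the terms $U=h_1,\dots,h_r$. This gives
\begin{align}
g_\tau\langle(2\Id+\cC)S,S\rangle&\ge|\tau|^2|S|^2,\label{eq:plus}\\
g_\tau\langle(2\Id-\cC)S,S\rangle
&\ge\sum_{\alpha+\beta=\tau}|\alpha-\beta|^2|S_{\alpha\beta}|^2 .
\label{eq:minus}
\end{align}
Since $g_\tau>0$ and $\tau\ne0$, we have $-2\Id<\cC\le2\Id$ on each weight
space. This proves $\operatorname{Spec}(\cC)\subset(-2,2]$, and \eqref{eq:plus}
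is part (1).

The kernel of $2\Id-\cC$ is spanned by weight vectors. By \eqref{eq:minus}, each
of them is a multiple of some $e_\alpha\otimes e_\alpha$. As $2\Id-\cC\ge0$, the
tensor $e_\alpha\otimes e_\alpha$ lies in the kernel exactly when
$H(e_\alpha)=2$. By \eqref{eq:Hroot} and \eqref{eq:KE}, this means
$(\delta,\alpha)=|\alpha|^2$. For simple $\alpha$ it is the condition
$k_\alpha=2$.

If $\alpha\in\Delta_T$ is not simple, write $\alpha=\beta+\gamma$ with
$\beta,\gamma$ positive roots. Since $g_\beta+g_\gamma>0$, we may assume that
$\gamma\in\Delta_T$. Then $E_{-\beta}\in\fp$ and
$\pi[E_{-\beta},E_\alpha]\ne0$. In the middle sum of \eqref{eq:twostep} the
$h_i$ already contribute $|\alpha|^2$, so $(\delta,\alpha)>|\alpha|^2$. This
proves part (2).
\end{proof}

\begin{example}
On a full flag manifold, let $\alpha,\beta$ be simple roots and
$S=e_\alpha\otimes e_\beta+e_\beta\otimes e_\alpha$. This tensor spans the
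symmetric tensors of weight $\alpha+\beta$. The operators $\Lambda_U$ with
$U\in\fm_-$ annihilate $e_\alpha$ and $e_\beta$, so \eqref{eq:plus} is an
equality. Since $g_\alpha=|\alpha|^2/2$ for simple roots, the eigenvalue of $S$
is
\[
\frac{4(\alpha,\beta)}{|\alpha|^2+|\beta|^2}.
\]
For the two simple roots of $\mathrm{SU}(3)$ this is $-1$, and for those of
$G_2$ it is $-3/2$. These agree with the least eigenvalues computed in
\cite[Remark~4.6 and Proposition~4.10]{LP26}.
\end{example}

\begin{remark}
Suppose that all roots have squared length $2$, and let
$G_*=\max_{\alpha\in\Delta_T}g_\alpha$. A weight $\tau$ of $\Sym^2\fm_+$ either
lies in $\Delta_T$ or has $|\tau|^2\ge4$, and always $g_\tau\le2G_*$. In both
cases $|\tau|^2/g_\tau\ge2/G_*$. Thus \eqref{eq:plus} contains the estimate
$\lambda_{\min}(\cC)\ge-2+2/G_*$ of \cite[Theorem~4.4]{LP26}.
\end{remark}

\subsection{The largest eigenvalue}

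We finish with the argument of Li and Petersen for the exact value of
$\lambda_{\max}(\cC)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(3)}]
For $\alpha\in\Phi_T$, let $\varpi_\alpha$ be the corresponding fundamental
weight. Let $V_\alpha$ be the irreducible unitary representation of $G$ with
lowest weight $-\varpi_\alpha$, and let $v$ be a unit lowest weight vector. For
every positive root $\beta$,
\[
|E_\beta v|^2=-\langle h_\beta v,v\rangle=(\varpi_\alpha,\beta).
\]
This vanishes for $\beta\notin\Delta_T$, so $\fp$ preserves the line $\C v$. The
orbit of that line defines an equivariant holomorphic map
$F_\alpha:M\to\mathbb{P}(V_\alpha)$. The vectors $v$ and $E_\beta v$ have
distinct weights. Hence the $E_\beta$, $\beta\in\Delta_T$, are orthogonal for
$F_\alpha^*g_{\mathrm{FS}}$, with squared lengths $(\varpi_\alpha,\beta)$. Now
\[
g_\beta=\sum_{\alpha\in\Phi_T}\frac{k_\alpha}{2}\,(\varpi_\alpha,\beta),
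\]
because both sides are linear in $\beta$ and agree on simple roots. It follows
that $(F_\alpha)_{\alpha\in\Phi_T}$ is a holomorphic isometric immersion of $M$
into $\prod_\alpha\bigl(\mathbb{P}(V_\alpha),\frac{k_\alpha}{2}g_{\mathrm{FS}}\bigr)$.

The Calabi operator $\cC'$ of this product equals $4/k_\alpha$ on tensors
tangent to the factor $\mathbb{P}(V_\alpha)$, and zero on mixed tensors. If
$\mathrm{II}$ is the second fundamental form, the Gauss equation for complex
submanifolds reads
\[
\langle\cC S,S\rangle=\langle\cC'S,S\rangle-|\mathrm{II}(S)|^2 .
\]
Therefore $\cC\le(4/k_*)\Id$. Finally, \eqref{eq:Hroot} gives
$H(e_\alpha)=4/k_\alpha$ for $\alpha\in\Phi_T$, so the bound is attained.
\end{proof}

\end{document}
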